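\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conj}{Conjecture}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\into}{\hookrightarrow}
\newcommand{\bc}{\bar c}

\begin{document}

\title{Embeddings of Tensor Products in Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

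A tensor product of two highest weight modules is expected to grow when the
highest weights approach each other with their sum fixed.
Let $\g$ be a symmetrizable Kac--Moody algebra, and let $V(\la)$ be the
irreducible module with dominant integral highest weight $\la$.
Write $(\la,\mu)\preceq(\la',\mu')$ if $\la+\mu=\la'+\mu'$ and
\[
\min\{\lan h,\la\ran,\lan h,\mu\ran\}\le
\min\{\lan h,\la'\ran,\lan h,\mu'\ran\}
\]
for every positive real coroot $h$.

\begin{conj}[{\cite{CFS,BG}, \cite[Conjecture 1.1]{GJ}}]\label{conj}
If $(\la,\mu)\preceq(\la',\mu')$, then there is an embedding of $\g$-modules
$V(\la)\otimes V(\mu)\into V(\la')\otimes V(\mu')$.
\end{conj}

The earlier results fall into three groups.
\begin{enumerate}
\item For $\mathfrak{sl}_n$ this is the conjecture of Lam, Postnikov and
Pylyavskyy. Special cases were proved in \cite{LPP}, the inclusion of the sets
of irreducible components in \cite{DP}, and the whole statement by Speyer
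\cite{Sp}.
\item In the other finite types it is known when $\la+\mu$ is a multiple of a
minuscule weight \cite{CFS}, in type $C_2$ and partly in type $G_2$ \cite{BK},
and when $\la+w\mu$ and $\la'+w\mu'$ are dominant for all $w$ in the Weyl
group \cite{BG}.
\item In infinite type, Goertzen and Jeralds \cite{GJ} proved the inclusion of
the sets of components for $A_1^{(1)}$. For general $\g$ they proved it up to
dilation of the weights when $\la'=\mu'$. These results do not compare
multiplicities.
\end{enumerate}

Here we construct embeddings for every infinite-dimensional Kac--Moody algebra
of rank two, affine or hyperbolic. From now on $\g$ is such an algebra. Put
\[
a_1=-\lan h_1,\alpha_2\ran,\qquad a_2=-\lan h_2,\alpha_1\ran,
\qquad\text{so that } a_1a_2\ge4.
\]
Let $\La_1,\La_2$ be fundamental weights, and write $\la_i=\lan h_i,\la\ran$.

\begin{theorem}\label{th:main}
Let $(\la,\mu)\preceq(\la',\mu')$, with $\la_1\ge\la_1'$ and $\la_2=\la_2'$.
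Assume that $\la_1'=\mu_1$ or that $2\mu_2\le a_2$. Then
$V(\la)\otimes V(\mu)$ embeds into $V(\la')\otimes V(\mu')$.
\end{theorem}

Put $\la\wedge\mu=\la-\sum_i\max(\la_i-\mu_i,0)\La_i$ and
$\la\vee\mu=\la+\mu-\la\wedge\mu$. These weights take the values
$\min(\la_i,\mu_i)$ and $\max(\la_i,\mu_i)$ on $h_i$.

\begin{Cor}\label{cor:main}\leavevmode
\begin{enumerate}
\item[(i)] For all dominant integral weights $\la$ and $\mu$,
\[
V(\la\vee\mu)\otimes V(\la\wedge\mu)\into V(\la)\otimes V(\mu).
\]
\item[(ii)] Conjecture \ref{conj} holds whenever $\la+\mu=N\La_1$. In
particular, for $m\ge n\ge1$,
\[
V((m+1)\La_1)\otimes V((n-1)\La_1)\into V(m\La_1)\otimes V(n\La_1).
\]
\item[(iii)] If $a_2\ge2$, Conjecture \ref{conj} holds whenever
$\la+\mu=N\La_1+\La_2$.
\end{enumerate}
\end{Cor}

The indices $1$ and $2$ may be interchanged throughout. These statements have
no bound on $N$, on the weights in (i), or on the depth of the components.
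They fall short of the full conjecture, which we do not prove even in rank
two. Section \ref{sec:var} shows where the argument stops.

The proof rests on a realization of $B(\infty)$ in which the involution $*$
exchanges two sets of coordinates (Theorem \ref{th:real}). It gives a rule for
tensor product multiplicities that is visibly symmetric in $\la$ and $\mu$.
We then fix the symmetric part of the coordinates, as Speyer does with his
skeps \cite{Sp}, and move the rest by a version of the classical reflection
argument for pairs of paths (see \cite{GV}).

\section{Preliminary}

\subsection*{Coroots}
Let $i_k=1$ for odd $k$ and $i_k=2$ for even $k$, and put $a_k=a_{i_k}$.
For $k\ge1$ define a positive real coroot by
\[
H_k=s_{i_1}\cdots s_{i_{k-1}}h_{i_k}=c_kh_1+\bc_kh_2.
\]
Then $H_1=h_1$, $H_2=a_2h_1+h_2$ and $H_{k+2}=a_kH_{k+1}-H_k$. Hence
\begin{equation}\label{eq:det}
c_k\bc_{k+1}-c_{k+1}\bc_k=1.
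\end{equation}

\begin{lemma}\label{lem:pos}
For $k\ge1$ one has $c_k>0$, $\bc_{k+1}>0$ and $2c_k>a_2\bc_k$.
\end{lemma}

\begin{proof}
The sequences $c_k$, $\bc_k$ and $2c_k-a_2\bc_k$ satisfy
$u_{k+2}=a_ku_{k+1}-u_k$. Multiply their terms of even index by
$\sqrt{a_1/a_2}$. The recursion becomes $u_{k+2}=\tau u_{k+1}-u_k$ with
$\tau=\sqrt{a_1a_2}\ge2$, and the first two terms become $(1,\tau)$,
$(0,\sqrt{a_1/a_2})$ and $(2,\tau)$. A solution with $0\le u_1\le u_2$ is
non-decreasing.
\end{proof}

For $k\ge1$ and $m\ge0$ put
\[
v_k=(\bc_k,-c_k),\qquad C_m=\{(s,t)\in\Z^2\,;\ s\ge0,\ t\le m\}.
\]
By Lemma \ref{lem:pos},
\begin{equation}\label{eq:cone}
C_m+v_k\subset C_m.
\end{equation}
So for each integer $y\ge0$ there is an integer $U_k(y;m)\ge0$ such that, for
$y'\in\Z$,
\begin{equation}\label{eq:U}
yv_{k+1}-y'v_k\in C_m\iff y'\le U_k(y;m),
\end{equation}
and $U_k(y;m)$ is non-decreasing in $y$. Explicitly, $U_1(y;m)=m+a_2y$, and
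\[
U_k(y;m)=\min\Bigl\{\Bigl\lfloor\frac{\bc_{k+1}y}{\bc_k}\Bigr\rfloor,\
\Bigl\lfloor\frac{m+c_{k+1}y}{c_k}\Bigr\rfloor\Bigr\}\qquad(k\ge2).
\]
We also put $U_0(y;m)=y$.

\subsection*{Crystals}
We use the conventions of \cite{K2}. Thus $\te_i$ acts on the first factor of
$b\otimes b'$ if $\vphi_i(b)\ge\eps_i(b')$, and $\tf_i$ does so if
$\vphi_i(b)>\eps_i(b')$. Let $u_\infty$ be the highest element of $B(\infty)$.
The involution $*$ of $B(\infty)$ preserves weights. We write
$\eps_i^*(b)=\eps_i(b^*)$, $\te_i^*b=(\te_ib^*)^*$ and
$\tf_i^*b=(\tf_ib^*)^*$. Let $B_i=\{b_i(n)\,;\,n\in\Z\}$ be the elementary
crystal, with $\eps_i(b_i(n))=-n$. We need four known facts.

\smallskip
\noindent(A) (\cite{K1}) There is a strict embedding
\[
\Psi_i\colon B(\infty)\to B(\infty)\otimes B_i,\qquad
\Psi_i(b)=(\te_i^*)^Pb\otimes b_i(-P),\quad P=\eps_i^*(b).
\]
Its image is $\{b'\otimes b_i(-P)\,;\ \eps_i^*(b')=0,\ P\ge0\}$.

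\smallskip
\noindent(B) (\cite{K1,NZ}) Fix $k\ge1$. Applying
$\Psi_{i_k},\Psi_{i_{k+1}},\dots$ in turn to $b\in B(\infty)$, we obtain a
finitely supported sequence $(x_k,x_{k+1},\dots)$ of non-negative integers.
We call it the \emph{$k$-string} of $b$. It determines $b$. Its first term is
$x_k=\eps_{i_k}^*(b)$, and the other terms form the $(k+1)$-string of
$(\te_{i_k}^*)^{x_k}b$. Put
\[
\sigma_l=x_l+\sum_{j>l}\lan h_{i_l},\alpha_{i_j}\ran x_j.
\]
Then $\eps_i(b)$ is the maximum of $\sigma_l$ over $l\ge k$ with $i_l=i$.
The operator $\tf_i$ adds $1$ to $x_l$ for the smallest such $l$ attaining the
maximum. If $\eps_i(b)>0$, the operator $\te_i$ subtracts $1$ from $x_l$ for
the largest one.

\smallskip
\noindent(C) (\cite{K2}) The multiplicity of $V(\nu)$ in
$V(\la)\otimes V(\mu)$ is the number of $b\in B(\infty)$ such that
$\wt(b)=\nu-\la-\mu$, and $\eps_i^*(b)\le\la_i$, $\eps_i(b)\le\mu_i$ for
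$i=1,2$.

\smallskip
\noindent(D) (Nakashima's description of $B(\la)$ in rank two, \cite{N})
For $m\ge0$, the $1$-strings of the elements $b$ with $\eps_2^*(b)\le m$ are
exactly the finitely supported sequences of non-negative integers such that,
for all $l\ge1$,
\[
\bc_{l+1}x_l-\bc_lx_{l+1}\ge0,\qquad m+c_{l+1}x_l-c_lx_{l+1}\ge0.
\]

\smallskip
By (C), the multiplicity depends only on the numbers $\la_i$, $\mu_i$ and on
$\la+\mu-\nu$. Since the tensor products are completely reducible, an
inequality between all multiplicities gives an embedding.

\section{Two-sided realization}

To a $k$-string we attach the points
\[
z_l=x_lv_{l+1}-x_{l+1}v_l\in\Z^2\qquad(l\ge k),
\]
and we put
\[
L_k(m)=\{b\in B(\infty)\,;\
\text{the $k$-string of $b$ has $z_l\in C_m$ for all $l\ge k$}\}.
\]
Fact (D) says that $L_1(m)=\{b\,;\,\eps_2^*(b)\le m\}$.
From $v_{l+2}=a_lv_{l+1}-v_l$ we get
\begin{equation}\label{eq:step}
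z_{l+1}-z_l=(a_lx_{l+1}-x_l-x_{l+2})\,v_{l+1}
=(\sigma_{l+2}-\sigma_l)\,v_{l+1}.
\end{equation}
The coefficients in \eqref{eq:step} are exponents of the monomial attached to
the string in \cite[\S4]{K3}. As there, we read the crystal operators from
these exponents.

\begin{lemma}\label{lem:stable}
Let $i=i_k$.
\begin{enumerate}
\item[(i)] For $b\in B(\infty)$, one has $b\in L_k(m)$ if and only if
$\tf_ib\in L_k(m)$.
\item[(ii)] If $k\ge2$ and $b\in L_k(m)$, then $\eps^*_{i_{k-1}}(b)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We show that $\tf_i$ and $\te_i$ send an element of $L_k(m)$ to an element
of $L_k(m)$ or to $0$. Each operator changes a single $x_l$ with $i_l=i$, so
either $l=k$ or $l\ge k+2$. Only $z_l$, and $z_{l-1}$ if $l>k$, are affected.

The operator $\tf_i$ replaces $z_l$ by $z_l+v_{l+1}$, which lies in $C_m$ by
\eqref{eq:cone}. If $l\ge k+2$, it also replaces $z_{l-1}$ by
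\[
z_{l-1}-v_{l-1}=z_{l-2}+(\sigma_l-\sigma_{l-2}-1)\,v_{l-1}.
\]
Since $l$ is the smallest index attaining the maximum,
$\sigma_l>\sigma_{l-2}$. Hence this point lies in $C_m$.

The operator $\te_i$ replaces $z_{l-1}$, if it is defined, by
$z_{l-1}+v_{l-1}\in C_m$. It replaces $z_l$ by
\[
z_l-v_{l+1}=z_{l+1}+(\sigma_l-\sigma_{l+2}-1)\,v_{l+1}.
\]
Since $l$ is now the largest index attaining the maximum,
$\sigma_l>\sigma_{l+2}$. Hence this point lies in $C_m$ as well.

(ii) For $l\ge1$, the first coordinate of $v_{l+1}$ is positive and the second
is negative. We can therefore extend the $k$-string of $b$ by choosing
$x_{k-1},\dots,x_1$ in turn so large that $z_l\in C_m$ for all $l\ge1$.
By (D), the extended sequence is the $1$-string of some element. Apply
$\Psi_{i_1},\dots,\Psi_{i_{k-1}}$ to this element. By (A), the remaining factor
in $B(\infty)$ has $\eps^*_{i_{k-1}}=0$. It has the same $k$-string as $b$, so
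it equals $b$.
\end{proof}

Next we describe the two crystal structures of one colour $i$ together. This
description is well known (see \cite{KS,TW}), and we include a proof in the
form that we need.

\begin{lemma}\label{lem:triangle}
Fix $i$. There is a bijection $b\leftrightarrow(b_0;p,q,d)$ between
$B(\infty)$ and the set of quadruples such that $b_0\in B(\infty)$ satisfies
$\eps_i(b_0)=\eps_i^*(b_0)=0$, and $p,q,d$ are non-negative integers with
\[
p+q\le n,\qquad d\,(n-p-q)=0,\qquad\text{where } n=\lan h_i,\wt(b_0)\ran.
\]
It has the following properties:
\begin{gather*}
\wt(b)=\wt(b_0)-(p+q+d)\alpha_i,\qquad
\eps_i^*(b)=p+d,\qquad \eps_i(b)=q+d,\\
\te_i^{\,q+d}b=(\tf_i^*)^pb_0,\qquad
b^*\leftrightarrow(b_0^*;q,p,d).
\end{gather*}
\end{lemma}

\begin{proof}
Suppose that $\eps_i^*(b')=0$, so that $\Psi_i(b')=b'\otimes b_i(0)$.
Comparing $\eps_i$ on the two sides gives $\vphi_i(b')\ge0$. Hence $\te_i$ acts
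on the first factor, while $\tf_i$ does so exactly when $\vphi_i(b')>0$.
It follows that the elements with $\eps_i^*=0$ are the $\tf_i^{\,q}b_0$ with
$\eps_i(b_0)=\eps_i^*(b_0)=0$ and $0\le q\le n$.

By (A), the elements $b$ therefore correspond bijectively to the triples
$(b_0,q,P)$ with $0\le q\le n$ and $P\ge0$, through
$\Psi_i(b)=\tf_i^{\,q}b_0\otimes b_i(-P)$. Put $d=\max(P+q-n,0)$ and $p=P-d$.
This gives the bijection and the formulas for $\wt(b)$ and $\eps_i^*(b)$.

We have $\eps_i(b)=\max(q,P-n+2q)=q+d$. Since
$\vphi_i(\tf_i^{\,q}b_0)=n-q$, the first $d$ applications of $\te_i$ act on the
second factor, and the next $q$ act on the first. The result is
$b_0\otimes b_i(-p)=\Psi_i((\tf_i^*)^pb_0)$. Applying $*$, we obtain
$\Psi_i(b^*)=\tf_i^{\,p}b_0^*\otimes b_i(-q-d)$. Since
$\max(q+d+p-n,0)=d$, this is the last formula.
\end{proof}

\begin{Prop}\label{prop:local}
Let $b\leftrightarrow(b_0;p,q,d)$ for the colour $i=i_k$. Then $b\in L_k(m)$
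if and only if
\[
b_0\in L_{k+1}(m)\qquad\text{and}\qquad\eps^*_{i_{k+1}}(b_0)\le U_k(p;m).
\]
\end{Prop}

\begin{proof}
By Lemma \ref{lem:stable}~(i), we may replace $b$ by
$\te_i^{\,q+d}b=(\tf_i^*)^pb_0$. The $k$-string of this element consists of
$p$ followed by the $(k+1)$-string of $b_0$. Now apply \eqref{eq:U}.
\end{proof}

Given $b\in B(\infty)$, put $b^{(1)}=b$ and define $b^{(k+1)}$ and
$p_k,q_k,d_k$ by
\[
b^{(k)}\leftrightarrow(b^{(k+1)};p_k,q_k,d_k)\qquad\text{for the colour }i_k.
\]
For $k\ge2$ we have $\eps_{i_{k-1}}(b^{(k)})=0$. So $b^{(k+1)}$ has a higher
weight than $b^{(k)}$ unless $b^{(k)}=u_\infty$. Thus $b^{(k)}=u_\infty$ for
large $k$, and $\pi(b)=(p_k,q_k,d_k)_{k\ge1}$ is finitely supported.

For any finitely supported sequence of triples of non-negative integers, put
\[
t_k=p_k+q_k+d_k,\qquad n_k=-\sum_{l>k}\lan h_{i_k},\alpha_{i_l}\ran t_l,
\]
and define its weight to be $-\sum_kt_k\alpha_{i_k}$. Let $\mathcal S$ be the
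set of those sequences for which
\begin{equation}\label{eq:S}
p_k+q_k\le n_k,\qquad d_k(n_k-p_k-q_k)=0\qquad(k\ge1).
\end{equation}

\begin{theorem}\label{th:real}
For $m,m'\ge0$, the map $\pi$ is a weight-preserving bijection from
$\{b\in B(\infty)\,;\ \eps_2^*(b)\le m,\ \eps_2(b)\le m'\}$ onto the set of
sequences in $\mathcal S$ such that
\begin{equation}\label{eq:chain}
p_{k+1}+d_{k+1}\le U_k(p_k;m),\qquad q_{k+1}+d_{k+1}\le U_k(q_k;m')
\end{equation}
for all $k\ge1$. Moreover $\eps_1^*(b)=p_1+d_1$ and $\eps_1(b)=q_1+d_1$, and
$\pi(b^*)$ is obtained from $\pi(b)$ by exchanging $p_k$ and $q_k$ for all $k$.
\end{theorem}

\begin{proof}
We have $n_k=\lan h_{i_k},\wt(b^{(k+1)})\ran$. So Lemma \ref{lem:triangle}
shows that $\pi$ is an injection of $B(\infty)$ into $\mathcal S$ which
preserves weights, and it gives the last sentence of the theorem.

Apply Proposition \ref{prop:local} repeatedly, using
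$\eps^*_{i_{k+1}}(b^{(k+1)})=p_{k+1}+d_{k+1}$ and $u_\infty\in L_k(m)$.
We find that $b\in L_1(m)$ if and only if the first inequality in
\eqref{eq:chain} holds for all $k\ge1$. By (D), this means
$\eps_2^*(b)\le m$. The same argument for $b^*$ identifies the second
inequality with $\eps_2(b)\le m'$.

It remains to prove surjectivity. Take a sequence in $\mathcal S$ satisfying
\eqref{eq:chain}. We construct $b^{(k)}$ by descending induction, starting with
$b^{(k)}=u_\infty$ for large $k$, in such a way that
\[
b^{(k)}\in L_k(m),\qquad (b^{(k)})^*\in L_k(m').
\]
Suppose that $b^{(k+1)}$ has been constructed. By Lemma \ref{lem:stable}~(ii),
both $\eps^*_{i_k}$ and $\eps_{i_k}$ vanish on it. By \eqref{eq:S} and Lemma
\ref{lem:triangle}, there is an element
$b^{(k)}\leftrightarrow(b^{(k+1)};p_k,q_k,d_k)$. Proposition \ref{prop:local}
and \eqref{eq:chain} show that it has the two required properties. The given
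sequence is then $\pi(b^{(1)})$.
\end{proof}

Let $\mathcal S(\la,\mu)$ be the set of sequences in $\mathcal S$ which satisfy
\eqref{eq:chain} for all $k\ge0$, with
\[
p_0=\la_1,\qquad q_0=\mu_1,\qquad m=\la_2,\qquad m'=\mu_2.
\]
The inequalities for $k=0$ say that $\eps_1^*(b)\le\la_1$ and
$\eps_1(b)\le\mu_1$. So (C) gives the following rule.

\begin{Cor}\label{cor:rule}
The multiplicity of $V(\nu)$ in $V(\la)\otimes V(\mu)$ is the number of
elements of $\mathcal S(\la,\mu)$ of weight $\nu-\la-\mu$.
\end{Cor}

\begin{example}
For $A_1^{(1)}$ one has $U_k(y;0)=\lfloor(k+1)y/k\rfloor$ for $k\ge1$.
Put $\delta=\alpha_1+\alpha_2$. The set $\mathcal S(\La_1,\La_1)$ has no
element of weight $-\delta$. Omitting the final zero triples, its elements of
weights $-2\delta$, $-3\delta$ and $-4\delta$ are
\begin{align*}
-2\delta:\quad&(1,1,0)(0,0,2),\\
-3\delta:\quad&(1,1,0)(1,1,1)(0,0,1),\\
-4\delta:\quad&(1,1,0)(2,2,0)(0,0,2),\qquad(1,1,0)(1,1,1)(1,1,0)(0,0,1).
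\end{align*}
This agrees with the Ising vacuum character $1+q^2+q^3+2q^4+\cdots$, which is
the known branching function.
\end{example}

\section{Embeddings}

The condition \eqref{eq:S} and the weight involve only the numbers $p_k+q_k$
and $d_k$. We keep them fixed and redistribute each sum $p_k+q_k$.

\begin{theorem}\label{th:move}
Let $\la,\mu,\la',\mu'$ be dominant integral weights with
$\la+\mu=\la'+\mu'$, $\la_1\ge\la'_1$ and $\la_2=\la'_2$.
Put $\eta=\la'-\mu$. Assume that
\begin{enumerate}
\item[(a)] $\lan H_k,\eta\ran\ge0$ for all $k\ge1$, and
\item[(b)] either $\eta_1=0$, or $\mu_2\bc_k<c_k$ for all $k\ge1$.
\end{enumerate}
Then there is a weight-preserving injection
$\mathcal S(\la,\mu)\to\mathcal S(\la',\mu')$. Hence
$V(\la)\otimes V(\mu)$ embeds into $V(\la')\otimes V(\mu')$.
\end{theorem}

\begin{proof}
Put $\theta_k=\lan H_k,\eta\ran$ for $k\ge1$ and $\theta_0=\eta_1=\theta_1$.
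These integers are non-negative by (a). Since $\la'_2=\la_2$ and
$\mu_2'=\mu_2$, both sets are defined by the same functions
\[
F_k(y)=U_k(y;\la_2),\qquad G_k(y)=U_k(y;\mu_2).
\]
We first show that
\begin{equation}\label{eq:shift}
F_k(y+\theta_k)=G_k(y)+\theta_{k+1}\qquad(k\ge0,\ y\ge0).
\end{equation}
This is clear for $k=0$. Let $k\ge1$ and $y'\in\Z$, and write
$yv_{k+1}-y'v_k=(s,t)$. By \eqref{eq:det},
\[
c_ks+\bc_kt=y,\qquad
(y+\theta_k)v_{k+1}-(y'+\theta_{k+1})v_k=(s+\eta_1,t+\eta_2).
\]
Also $\la_2=\mu_2+\eta_2$. In view of \eqref{eq:U}, we must show that
\[
(s,t)\in C_{\mu_2}\iff(s+\eta_1,t+\eta_2)\in C_{\mu_2+\eta_2}.
\]
This is obvious if $\eta_1=0$. Otherwise $\eta_1>0$, and by (b) the inequality
$t\le\mu_2$ implies $c_ks\ge-\bc_k\mu_2>-c_k$. As $s$ is an integer, it follows
that $s\ge0$. So both sides are equivalent to $t\le\mu_2$, and
\eqref{eq:shift} is proved.

Now take $(p_k,q_k,d_k)_{k\ge1}$ in $\mathcal S(\la,\mu)$, with $p_0=\la_1$ and
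$q_0=\mu_1$. Let $r$ be the smallest integer $k\ge1$ such that
\begin{equation}\label{eq:stop}
p_k+d_k\le G_{k-1}(q_{k-1})+\theta_k.
\end{equation}
It exists, since the right side is non-negative and the left side is
eventually zero. Define
\[
(p'_k,q'_k)=
\begin{cases}
(q_k+\theta_k,\ p_k-\theta_k)&\text{if }0\le k<r,\\
(p_k,\ q_k)&\text{if }k\ge r.
\end{cases}
\]
Then $p_0'=\la'_1$ and $q'_0=\mu'_1\ge q_0$. For $1\le k<r$, the failure of
\eqref{eq:stop} gives
\begin{equation}\label{eq:above}
q'_k+d_k>G_{k-1}(q_{k-1})\ge q_k+d_k.
\end{equation}
Hence $q'_k\ge q_k\ge0$ for all $k$, and clearly $p_k'\ge0$. Since
$p'_k+q'_k=p_k+q_k$, the sequence $(p'_k,q'_k,d_k)_{k\ge1}$ lies in
$\mathcal S$ and has the same weight as the given one.

Let us check \eqref{eq:chain} for it. For $1\le k<r$, apply \eqref{eq:shift}
with $y=q_{k-1}$ and with $y=q'_{k-1}$. This gives
\begin{align*}
p'_k+d_k&=q_k+d_k+\theta_k\le G_{k-1}(q_{k-1})+\theta_k=F_{k-1}(p'_{k-1}),\\
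q'_k+d_k&=p_k+d_k-\theta_k\le F_{k-1}(p_{k-1})-\theta_k=G_{k-1}(q'_{k-1}).
\end{align*}
For $k=r$, we use \eqref{eq:stop}, \eqref{eq:shift} and the monotonicity of
$G_{r-1}$:
\begin{align*}
p'_r+d_r&\le G_{r-1}(q_{r-1})+\theta_r=F_{r-1}(p'_{r-1}),\\
q'_r+d_r&\le G_{r-1}(q_{r-1})\le G_{r-1}(q'_{r-1}).
\end{align*}
For $k>r$ the inequalities are unchanged. Thus the new sequence belongs to
$\mathcal S(\la',\mu')$.

Finally, for $1\le k\le r$ we have
$G_{k-1}(q_{k-1})=F_{k-1}(p'_{k-1})-\theta_k$. By \eqref{eq:above} and the last
display, $r$ is the smallest $k\ge1$ such that
\[
q'_k+d_k\le F_{k-1}(p'_{k-1})-\theta_k.
\]
So the new sequence determines $r$, and therefore the given sequence. The map
is injective, and the embedding follows from Corollary \ref{cor:rule}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $\la_1=\la_1'$, the multiplicities agree by (C). Suppose that
$\la_1>\la'_1$, and put $\eta=\la'-\mu$. For two numbers with a fixed sum, the
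minimum and the product increase together. Hence
\begin{align*}
0&\le\lan H_k,\la'\ran\lan H_k,\mu'\ran-\lan H_k,\la\ran\lan H_k,\mu\ran\\
&=\lan H_k,\la-\la'\ran\lan H_k,\eta\ran
=c_k(\la_1-\la_1')\lan H_k,\eta\ran.
\end{align*}
This gives condition (a) of Theorem \ref{th:move}. If $\la'_1=\mu_1$, then
$\eta_1=0$. If $2\mu_2\le a_2$, then $\mu_2\bc_k<c_k$ by Lemma \ref{lem:pos}.
In either case (b) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) If $\la-\mu$ or $\mu-\la$ is dominant, the two tensor products have the
same multiplicities. Otherwise we may exchange $\la$ and $\mu$ so that
$\la_1<\mu_1$ and $\la_2>\mu_2$. Apply Theorem \ref{th:move} to the pairs
$(\la\vee\mu,\la\wedge\mu)$ and $(\la,\mu)$. Here $\eta_1=0$ and
$\eta_2=\la_2-\mu_2>0$, so (a) and (b) hold.

(ii), (iii) Since $\la_2+\mu_2\le1$, we can arrange that $\la_2=\la'_2$ by
exchanging $\la'$ and $\mu'$ if necessary. Exchanging the factors in both pairs
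if necessary, we can also arrange that $\la_1\ge\la'_1$. In both cases
$2\mu_2\le a_2$, so Theorem \ref{th:main} applies.
\end{proof}

\section{Variations}\label{sec:var}

Condition (a) of Theorem \ref{th:move} involves only one of the two series of
positive real coroots. So the theorem also gives embeddings that Conjecture
\ref{conj} does not predict.

\begin{example}
Let $a_1=a_2=3$ and $m\ge0$. Theorem \ref{th:move} applies with
$\eta=\La_1-\La_2$ and $\mu_2=1$, because $c_k>\bc_k$. It gives
\[
V((m+2)\La_1)\otimes V(m\La_1+\La_2)\into
V((m+1)\La_1)\otimes V((m+1)\La_1+\La_2).
\]
On the real coroot $h_1+3h_2$, the first pair takes the values $(m+2,m+3)$ and
the second takes $(m+1,m+4)$. So the first pair is not below the second for
$\preceq$.
\end{example}

Condition (b) is used only to prove \eqref{eq:shift}, and that identity can
fail without it.

\begin{example}
Let $a_1=a_2=3$, $\eta=\La_1$ and $\la_2=\mu_2=3$. Then $\theta_2=3$ and
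$\theta_3=8$, while $G_2(0)=0$ and $F_2(3)=9$.
\end{example}

This example concerns our injection only, and it does not contradict
Conjecture \ref{conj}.

\begin{problem}
Can condition (b) be removed from Theorem \ref{th:move} by allowing the numbers
$t_k$ to change?
\end{problem}

Lemma \ref{lem:triangle} holds in any rank, and so does the construction of
$\pi$ for a sequence containing every colour infinitely often. What is special
to rank two is that each inequality in \eqref{eq:chain} links only two
consecutive levels.

\begin{problem}
Describe the image of $\pi$ in higher rank.
\end{problem}

\end{document}
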